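\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Res}{Res}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\Large\bf Skew orthogonal polynomials and partly symmetric
real ensembles for every classical weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Forrester and Nagao expressed the skew orthogonal polynomials of the partly
symmetric real Ginibre ensemble through Hermite polynomials, and Akemann,
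Kieburg and Phillips found a Laguerre counterpart. We extend both results to
all classical weights, including the Jacobi weight with arbitrary exponents
and the three heavy tailed families. To each weight we attach a real random
matrix with an adjustable degree of symmetry, and we compute its joint
eigenvalue density. Its skew orthogonal polynomials are combinations of at
most two classical polynomials, with explicit coefficients and
normalizations. For even matrix size this gives all correlation functions.
We deduce that the bulk limit at the origin, and the weakly non-symmetric
limit of the real eigenvalues, persist beyond the Gaussian case.
\end{abstract}

\section{Introduction}

The eigenvalues of a real random matrix without symmetry form a point process
with two components, one on the real line and one in the upper half plane.
For independent Gaussian entries the eigenvalue probability density function
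(PDF) was found in \cite{LS,Ed}. The correlations are Pfaffians
\cite{FN07,BS}, which become explicit once a family of skew orthogonal
polynomials is known. Forrester and Nagao \cite[Theorem 1]{FN} found this
family for the ensemble which interpolates between real Ginibre matrices and
the Gaussian orthogonal ensemble. In terms of scaled monic Hermite polynomials
$C_n$ it is
\begin{equation}\label{FNp}
R_{2n}=C_{2n},\qquad R_{2n+1}=C_{2n+1}-2n\,C_{2n-1}.
\end{equation}
This remains the starting point for exact work on that ensemble; see
\cite{BF,BLO}.

The closest later result is that of Akemann, Kieburg and Phillips \cite{AKP}.
They wrote the skew orthogonal polynomials of a general weight as ensemble
averages. They evaluated these averages, in terms of Laguerre polynomials,
for the asymmetric real Wishart matrices of \cite{APS}, and also allowed for
inserted characteristic polynomials. Byun and Noda \cite{BN} have since
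simplified and analyzed the Wishart kernel. Several ensembles invariant under
left and right orthogonal multiplication have been solved as well: truncated
orthogonal \cite{KSZ}, spherical \cite{FM} and induced \cite{Fi} matrices, and
products \cite{FI}. These have no parameter leading to a symmetric ensemble.

For symmetric matrices a formula like (\ref{FNp}) also holds for the Jacobi
weight \cite{AFNM}. To our knowledge no solvable partly symmetric version of
this case was known. Gegenbauer and some special Jacobi polynomials are
orthogonal on a weighted ellipse \cite{ANPV}, and such planar families yield
skew orthogonal polynomials in the quaternion class \cite{AEP}. Those works
use weights different from ours and do not treat real matrices.

In this paper we consider
\[
X=H+T\,\sigma(H)^{1/2}.
\]
Here $H$ is drawn from the real symmetric ensemble of any classical weight,
$\sigma$ is the polynomial of degree at most two in its Pearson equation, and
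$T$ is independent of $H$. The matrix $T$ is of spherical, Gaussian or
truncated orthogonal type according as $\sigma''$ is negative, zero or
positive. We prove that $X$ has an eigenvalue PDF of the same form as a real
Ginibre matrix. Our main result, Theorem \ref{main}, is that (\ref{FNp})
continues to hold, with $C_n$ the classical polynomials in question and with
$2n$ replaced by an explicit rational function of $n$. The theorem of
\cite{FN} is the case $\deg\sigma=0$, and the Laguerre family of \cite{AKP} is
the case $\deg\sigma=1$. The case $\deg\sigma=2$ is new. The symmetric
classical, truncated orthogonal and spherical ensembles lie on its boundary.

Four known tools are used: the partial Schur decomposition \cite{EKS,Ed},
Sinclair's Pfaffian formula \cite{Si}, the averages of \cite{AKP}, and
Aomoto's integration by parts \cite{Ao}. The new ingredient is the model,
together with the fact that it reproduces itself on an invariant subspace and
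on the quotient by that subspace (Proposition \ref{split}).

Section 2 defines the ensembles and derives their eigenvalue PDF. Section 3
records the Pfaffian form of the generalized partition function and its
consequences. The skew orthogonal polynomials are computed in Section 4. In
Section 5 we simplify the kernel for real eigenvalues and take two scaling
limits. Edge limits and the global density are not treated.

\section{The ensembles and their eigenvalue PDF}

Fix $\delta,\ep\in\R$ and $\lambda,\mu>0$. Write
\[
\sigma(x)=1+\delta x+\ep x^2=(1+px)(1+qx),
\]
and let $I$ be the component of $\{x\in\R:\sigma(x)>0\}$ containing $0$. Let
$w$ vanish off $I$, and on $I$ let it solve
\begin{equation}\label{pearson}
(\sigma w)'=-\tfrac12\lambda x\,w,\qquad w(0)=1 .
\end{equation}
Then $\sigma w\to0$ at both ends of $I$. The function $w_2=\sigma w^2$
satisfies Pearson's equation $(\sigma w_2)'=-\lambda xw_2$. Up to an affine
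change of variable, $w_2$ is the Hermite weight if $\delta=\ep=0$, a general
Laguerre weight if $\ep=0\ne\delta$, and a general Jacobi weight if $\ep<0$.
For $\ep>0$ it is a Romanovski (generalized Cauchy), inverse gamma or beta
prime weight.

Let $H$ be an $n\times n$ real symmetric matrix with PDF
$\det w(H)/\Omega_n$. Let $T$ be an independent $n\times n$ real matrix with
PDF
\[
\theta_n(T)\propto\det(1-\ep TT^T)^{(L-n-1)/2},\qquad L=\mu/\ep .
\]
Such a power of a determinant is read as zero unless the matrix is positive
definite. Formulas at $\ep=0$ are read as limits, so that there
$\theta_n\propto e^{-\mu\Tr TT^T/2}$. We study
\begin{equation}\label{model}
X=H+T\,\sigma(H)^{1/2},
\end{equation}
and write $\E_n$ for the average at size $n$. Throughout, $N\ge2$ is an
integer such that
\begin{equation}\label{adm}
\mu>(N-2)|\ep|\quad\text{if }\ep<0,\qquad\qquad
\mu>(N-1)\ep,\quad \lambda>2(N-2)\ep\quad\text{if }\ep>0 .
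\end{equation}
These are the conditions for both PDFs to be normalizable for all $n\le N$.
(For $\ep>0$ the tails of $w$ are of order $|x|^{-2-\lambda/2\ep}$.) The PDF
of $X$ is
\begin{equation}\label{fn}
f_n(X)=\frac1{\Omega_n}\int\det w(H)\,(\det U)^{-n}\,
\theta_n\big((X-H)U^{-1}\big)\,dH ,
\end{equation}
where $U$ is any matrix with $U^TU=\sigma(H)$ and $\det U>0$. The integrand
does not depend on the choice of $U$, and $f_n$ is invariant under orthogonal
conjugation.

For
\begin{equation}\label{gauss}
\delta=\ep=0,\qquad\lambda=1/\tau,\qquad\mu=1/(1-\tau)\qquad(0<\tau<1)
\end{equation}
the matrix $X$ is centred Gaussian, with $\E X_{ii}^2=1+\tau$,
$\E X_{ij}^2=1$ and $\E X_{ij}X_{ji}=\tau$ for $i\ne j$. This is the ensemble
of \cite{FN}, in the scaling of their Theorem 1. If $B,G$ are independent
$n\times(n+\nu)$ standard Gaussian matrices, the asymmetric Wishart matrix
$(\tau B+\sqrt{1-\tau^2}\,G)B^T$ has the law of
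$\tau BB^T+\sqrt{1-\tau^2}\,G'(BB^T)^{1/2}$, with $G'$ square Gaussian. So it
is an affine image of (\ref{model}) with $\ep=0\neq\delta$.

To find the eigenvalue PDF we split matrices into blocks according to
$n=k+m\le N$. The first lemma factorizes the measure on $H$.

\begin{lemma}\label{lH}
Put $\Sigma=\sigma(H)$, $H'=H_{11}$ and
\[
W=H_{21}\sigma(H')^{-1/2},\quad D=(1+\ep WW^T)^{-1/2},\quad
H''=D\big(H_{22}-W(\delta+\ep H')W^T\big)D .
\]
Then $H\mapsto(H',W,H'')$ is a bijection from $\{\spec H\subset I\}$ onto the
set where $\spec H'\subset I$, $1+\ep WW^T>0$ and $\spec H''\subset I$.
Moreover
\begin{gather}
\Sigma_{11}=\sigma(H')^{1/2}(1+\ep W^TW)\,\sigma(H')^{1/2},\label{Ha}\\
\Sigma_{22}-\Sigma_{21}\Sigma_{11}^{-1}\Sigma_{12}=D^{-1}\sigma(H'')D^{-1},
\qquad H_{22}-H_{21}\Sigma_{11}^{-1}\Sigma_{12}=DH''D^{-1},\label{Hb}
\end{gather}
and
\begin{multline}\label{Hc}
\det w(H)\,dH=\det w(H')\det w(H'')\det\sigma(H')^{m/2}\\
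\times\det(1+\ep WW^T)^{(m-3)/2-\lambda/2\ep}\,dH'\,dW\,dH''.
\end{multline}
\end{lemma}

\begin{proof}
If $\spec H\subset I$ then $\spec H'\subset I$ by interlacing. The identity
$\Sigma_{11}=\sigma(H')+\ep H_{12}H_{21}$ is (\ref{Ha}). It shows that
$1+\ep W^TW>0$, or equivalently $1+\ep WW^T>0$. For $r\in\{p,q\}$ the Schur
complement of $1+rH'$ in $1+rH$ is
\begin{equation}\label{schur}
1+rH_{22}-r^2H_{21}(1+rH')^{-1}H_{12}=D^{-1}(1+rH'')D^{-1}.
\end{equation}
Indeed, for $r=p$ both sides equal $1+pH_{22}-p^2W(1+qH')W^T$. If $p,q$ are
real then $I=\{1+px>0,\ 1+qx>0\}$, and the bijection follows from the Schur
complement criterion for positivity. Otherwise $I=\R$ and $\ep>0$, so there
are no constraints on either side.

By continuity in $(\delta,\ep)$ we may now assume that $p,q$ are distinct and
non-zero. By (\ref{schur}), $((1+rH)^{-1})_{22}=D(1+rH'')^{-1}D$. Both
$1/\sigma(x)$ and $x/\sigma(x)$ are linear combinations of $(1+px)^{-1}$ and
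$(1+qx)^{-1}$. Hence
\[
(\Sigma^{-1})_{22}=D\sigma(H'')^{-1}D,\qquad
(H\Sigma^{-1})_{22}=DH''\sigma(H'')^{-1}D .
\]
Block inversion gives
$(\Sigma^{-1})_{22}=(\Sigma_{22}-\Sigma_{21}\Sigma_{11}^{-1}\Sigma_{12})^{-1}$
and
$(H\Sigma^{-1})_{22}=(H_{22}-H_{21}\Sigma_{11}^{-1}\Sigma_{12})(\Sigma^{-1})_{22}$.
This proves (\ref{Hb}).

Taking determinants in (\ref{schur}) gives
\[
\Tr\log(1+rH)=\Tr\log(1+rH')+\Tr\log(1+rH'')+\log\det(1+\ep WW^T).
\]
For non-real $r$ we use principal logarithms; both sides are then continuous
in $H$ and vanish at $H=0$, so no multiple of $2\pi i$ appears. By
(\ref{pearson}), $\log w(x)$ is a linear combination of $\log(1+px)$ and
$\log(1+qx)$ whose coefficients sum to $-2-\lambda/2\ep$. Therefore
\[
\det w(H)=\det w(H')\det w(H'')\det(1+\ep WW^T)^{-2-\lambda/2\ep}.
\]
Finally $dH_{21}=\det\sigma(H')^{m/2}dW$ at fixed $H'$, and
$dH_{22}=(\det D)^{-m-1}dH''$ at fixed $H',W$. This gives (\ref{Hc}).
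\end{proof}

The corresponding fact for $T$ is of a standard type (cf.\ \cite{Hua}).

\begin{lemma}\label{lT}
Fix $T_{21}=B$, and put $D_1=(1-\ep B^TB)^{1/2}$, $D_2=(1-\ep BB^T)^{1/2}$.
For $G\ge0$,
\[
\int\theta_n(T)\,G(T_{11},T_{22})\,dT_{11}dT_{12}dT_{22}
=g(B)\;\E\,G(T'D_1,D_2T''),
\]
where $T',T''$ are independent with PDFs $\theta_k,\theta_m$, and $g$ is the
PDF proportional to $\det(1-\ep B^TB)^{(L-1)/2}$. For $1\le n\le N-2$ the
entries of $T$ are uncorrelated, with variance $1/(\mu+n\ep)$.
\end{lemma}

\begin{proof}
The case $\ep=0$ is clear. Otherwise let $P$ and $Q$ consist of the first $k$
and the last $m$ columns of $T$. Write $1-\ep PP^T=\Lambda\Lambda^T$, with
$\Lambda$ block upper triangular and $\Lambda_{22}=D_2$. Substitute
$Q=\Lambda\binom{Y}{T''}$ and $T_{11}=T'D_1$. Then $T_{22}=D_2T''$, the
Jacobian is $|\det\Lambda|^m(\det D_1)^k$, and
\begin{gather*}
\det(1-\ep TT^T)=(\det\Lambda)^2\det(1-\ep T''^TT''-\ep Y^TY),\\
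(\det\Lambda)^2=(\det D_1)^2\det(1-\ep T'^TT').
\end{gather*}
For $Y$ with $k$ rows, the substitution $Y\mapsto YA^{1/2}$ shows that
$\int\det(A-\ep Y^TY)^a\,dY\propto(\det A)^{a+k/2}$. Integrating out $Y$
therefore leaves a multiple of $\theta_k(T')\theta_m(T'')(\det D_1)^{L-1}$.

The same rule shows that one entry $t$ of $T$ has PDF proportional to
$(1-\ep t^2)^{(L+n-3)/2}$. Its variance is $1/(\ep(L+n))$. Distinct entries
are uncorrelated because $\theta_n$ is unchanged by reversing the sign of a
row or a column.
\end{proof}

For finite sets $A,A'\subset\mathbb C$ let
$\Res(A,A')=\prod_{a\in A,\,a'\in A'}|a-a'|$.

\begin{prop}\label{split}
Let $X,X',X''$ be matrices (\ref{model}) of sizes $k+m\le N$, $k$ and $m$,
with the same parameters and with $X',X''$ independent. There is a constant
$\kappa_{k,m}\in(0,\infty)$ such that for all measurable $F\ge0$
\begin{equation}\label{spl}
\E\sum_AF(A,\spec X\setminus A)
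=\kappa_{k,m}\,\E\big[(F\cdot\Res)(\spec X',\spec X'')\big].
\end{equation}
The sum is over the $k$-element subsets of $\spec X$ closed under complex
conjugation. With $J(s)=\int_\R(1+\ep t^2)^{-1-s/2\ep}\,dt$,
\begin{equation}\label{Z2}
Z_2:=\frac1{\kappa_{1,1}}
=\frac{J(\lambda)J(\mu)}{\pi J(\lambda+\mu)}\,
\frac{\int_Iw\sqrt\sigma\,dx}{\int_Iw\,dx}.
\end{equation}
\end{prop}

\begin{proof}
The eigenvalues are almost surely distinct, so the sets $A$ correspond to the
real invariant subspaces of dimension $k$. Each subspace gives a partial Schur
decomposition
$X=O\left(\begin{smallmatrix}X_{11}&X_{12}\\0&X_{22}\end{smallmatrix}\right)O^T$.
The lower left block of $O^T\,dX\,O$ is $\omega X_{11}-X_{22}\omega$, where
$\omega=(O^TdO)_{21}$. The Jacobian is therefore
$\Res(\spec X_{11},\spec X_{22})$ \cite{EKS,Ed}, and the left side of
(\ref{spl}) equals
\[
v_{k,m}\int f_n(X)\big|_{X_{21}=0}\,(F\cdot\Res)(\spec X_{11},\spec X_{22})
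\,dX_{11}dX_{12}dX_{22}.
\]
Here $v_{k,m}$ is the volume of the Grassmannian, and $v_{1,1}=\pi$.

Insert (\ref{fn}). By (\ref{Ha}) and (\ref{Hb}) we may take $U$ block upper
triangular, with
\[
U_{11}=(1+\ep W^TW)^{1/2}\sigma(H')^{1/2},\quad
U_{12}=(U_{11}^T)^{-1}\Sigma_{12},\quad U_{22}=\sigma(H'')^{1/2}D^{-1}.
\]
At fixed $H$ pass to $T=(X-H)U^{-1}$. The condition $X_{21}=0$ fixes
$T_{21}=B=-W(1+\ep W^TW)^{-1/2}$, so $D_1=(1+\ep W^TW)^{-1/2}$ and $D_2=D$.
The other three blocks have Jacobian $(\det U_{11})^k(\det U_{22})^n$, which
reduces $(\det U)^{-n}$ to
\[
(\det U_{11})^{-m}=\det\sigma(H')^{-m/2}\det(1+\ep WW^T)^{-m/2}.
\]
The first factor cancels $\det\sigma(H')^{m/2}$ in (\ref{Hc}). Now apply
Lemma \ref{lT}. By (\ref{Hb}) the diagonal blocks become
\begin{align*}
X_{11}&=H'+T'D_1U_{11}=H'+T'\sigma(H')^{1/2},\\
X_{22}&=H_{22}+BU_{12}+DT''U_{22}
=D\big(H''+T''\sigma(H'')^{1/2}\big)D^{-1}.
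\end{align*}
Their spectra do not involve $W$, and the measure on $(H',T',H'',T'',W)$ is a
product. This proves (\ref{spl}), with
\[
\kappa_{k,m}=v_{k,m}\frac{\Omega_k\Omega_m}{\Omega_n}
\int\det(1+\ep WW^T)^{-3/2-\lambda/2\ep}\,g(B)\,dW>0 .
\]
Taking $F=1$ shows that $\kappa_{k,m}$ is finite. For $k=m=1$ we have
$g(B)=(1+\ep W^2)^{(1-L)/2}/J(\mu)$, and (\ref{Hc}) gives
$\Omega_2=J(\lambda)\,\Omega_1\int_Iw\sqrt\sigma\,dx$. Hence (\ref{Z2}).
\end{proof}

We now define the real and complex weights. Put $w_{\rm r}=f_1$. For
$\ep\ne0$ this is
\[
w_{\rm r}(x)\propto\int_Iw(h)\,\sigma(h)^{(1-L)/2}
\big(\sigma(x)+\sigma'(x)(h-x)\big)_+^{L/2-1}\,dh .
\]
For $y>0$ put
\begin{equation}\label{wc}
w_{\rm c}(x+iy)=4\pi Z_2\int_y^\infty
f_2\begin{pmatrix}x&\sqrt{r^2-y^2}+r\\ \sqrt{r^2-y^2}-r&x\end{pmatrix}dr .
\end{equation}
Neither weight depends on the matrix size. Let
$\Delta(\xi)=\prod_{i<j}(\xi_j-\xi_i)$.

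\begin{prop}\label{pdf}
There are constants $Z_n>0$ $(n\le N)$, with $Z_0=Z_1=1$ and $Z_2$ as in
(\ref{Z2}), such that the following holds. For $k+2l=n$, the PDF for $X$ to
have real eigenvalues $x_1,\dots,x_k$ and eigenvalues $z_1,\dots,z_l$ in the
upper half plane is
\begin{equation}\label{jpdf}
\frac1{Z_n}\frac{2^l}{k!\,l!}\,
\big|\Delta(x_1,\dots,x_k,\bar z_1,z_1,\dots,\bar z_l,z_l)\big|
\prod_{j=1}^kw_{\rm r}(x_j)\prod_{j=1}^lw_{\rm c}(z_j).
\end{equation}
\end{prop}

\begin{proof}
The case $n=1$ is the definition of $w_{\rm r}$, and the case $n=k=2$ is
Proposition \ref{split}. For $n=2$, $l=1$ write
$X=\left(\begin{smallmatrix}x+a&b+r\\b-r&x-a\end{smallmatrix}\right)$. Then
$dX=4\,dx\,da\,db\,dr$, and the eigenvalues are $x\pm iy$ with
$y^2=r^2-a^2-b^2$. By orthogonal invariance $f_2$ depends only on $x$,
$a^2+b^2$ and $|r|$. So $(x,y)$ has density
$16\pi y\int_y^\infty f_2\,dr=4y\,w_{\rm c}/Z_2$, as required.

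Let $\mathcal M_n$ be the measure on spectra given by (\ref{jpdf}) without the
factor $1/Z_n$. For $n\ge3$ use (\ref{spl}) with block sizes $2$ and $n-2$,
taking $F$ to depend only on the union of its arguments. The left side gives
the law of $\spec X$ multiplied by $\binom k2+l$. By induction the right side
gives a constant times the image of
$\Res\cdot(\mathcal M_2\otimes\mathcal M_{n-2})$ under union. This image is
$(\binom k2+l)\mathcal M_n$. Since $\binom k2+l\ge1$, the factor can be
cancelled.
\end{proof}

\section{Generalized partition function and averages}

Define the skew inner product
$\la f,g\ra=\la f,g\ra_{\rm r}+\la f,g\ra_{\rm c}$ by
\begin{equation}\label{skew}
\begin{aligned}
\la f,g\ra_{\rm r}&=\iint_{\R^2}w_{\rm r}(x)w_{\rm r}(y)f(x)g(y)\sgn(y-x)\,dx\,dy,\\
\la f,g\ra_{\rm c}&=2i\int_{{\rm Im}\,z>0}w_{\rm c}(z)
\big(f(z)g(\bar z)-g(z)f(\bar z)\big)\,d^2z .
\end{aligned}
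\end{equation}
The integrals converge absolutely for polynomials of degree less than $N$.
Indeed (\ref{jpdf}) is integrable for $n\le N$, and Fubini's theorem in the
sectors $l=0,1$ shows that $(1+|x|)^{N-1}w_{\rm r}$ and
$({\rm Im}\,z)(1+|z|)^{2N-4}w_{\rm c}$ are integrable.

To treat both parities of $n$, adjoin a symbol $*$ with
$\la f,*\ra=-\la *,f\ra=\int fw_{\rm r}\,dx$ and $\la*,*\ra=0$. Write
$\Pf(a_1,a_2,\dots)$ for the Pfaffian of $(\la a_i,a_j\ra)$. Let
$[\phi_1,\dots,\phi_n]$ mean $\Pf(\phi_1,\dots,\phi_n)$ for $n$ even and
$\Pf(\phi_1,\dots,\phi_n,*)$ for $n$ odd. The following is Sinclair's formula
\cite{Si}, whose short proof we recall.

\begin{prop}\label{sinc}
Let $\xi_1,\dots,\xi_n$ be the eigenvalues of $X$, with $n\le N$. For
polynomials $\phi_i$ of degree less than $N$,
\[
Z_n\,\E_n\frac{\det(\phi_i(\xi_j))}{\Delta(\xi)}=[\phi_1,\dots,\phi_n].
\]
\end{prop}

\begin{proof}
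For $x_1<\dots<x_k$ the Vandermonde product in (\ref{jpdf}) equals
$i^l|\Delta|$. Write the determinant as the exterior product of the vectors
$\sum_i\phi_i(\xi_j)e_i$. Let $\omega_{\rm r},\omega_{\rm c}$ be the two-forms
with coefficients $\la\phi_i,\phi_j\ra_{\rm r}$ and
$\la\phi_i,\phi_j\ra_{\rm c}$ $(i<j)$. The complex variables integrate to
$\omega_{\rm c}^l/l!$. By de Bruijn's formula the ordered real variables
integrate to $\omega_{\rm r}^{\lfloor k/2\rfloor}/\lfloor k/2\rfloor!$,
multiplied by $\sum_i\la\phi_i,*\ra e_i$ if $k$ is odd. Now sum over $k$ by
the binomial theorem.
\end{proof}

In particular $Z_n=[1,x,\dots,x^{n-1}]$. The proof is unchanged if the weights
are multiplied by bounded functions $u$ and $v$, and it then evaluates the
generalized partition function $\E_n\prod u(x_j)\prod v(z_j)$. For $N$ even,
the probabilities $p_{k,N}$ of exactly $k$ real eigenvalues thus satisfy
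\begin{equation}\label{pk}
\sum_kp_{k,N}\,s^{k/2}=\frac1{Z_N}
\Pf\big(\la\phi_i,\phi_j\ra+(s-1)\la\phi_i,\phi_j\ra_{\rm r}\big)_{i,j=0}^{N-1},
\end{equation}
for any monic $\phi_i$ of degree $i$. Theorem \ref{main} will evaluate $Z_N$
and $\la\phi_i,\phi_j\ra$, so that only $w_{\rm r}$ is needed in (\ref{pk}).

Now introduce $\zeta_n=Z_{n+1}/Z_n$ and the monic polynomials
\begin{align*}
Q_n(x)&=\E_n\det(x-X)&&(n\le N-1),\\
\tilde Q_n(x)&=\E_n\big[(x+\Tr X)\det(x-X)\big]&&(n\le N-2).
\end{align*}
The skew orthogonality in part (i) below is due to \cite{AKP}. We also need
odd $n$, in order to find the normalizations.

\begin{lemma}\label{heine}
{\rm(i)} For $n$ even, $\la Q_n,f\ra=\la\tilde Q_n,f\ra=0$ whenever
$\deg f<n$. Also $\la Q_n,\tilde Q_n\ra=\zeta_n\zeta_{n+1}$ and
$\la Q_n,*\ra=\zeta_n$.

{\rm(ii)} For $n$ odd, $\la Q_n,*\ra=\la\tilde Q_n,*\ra=0$ and
$\la1,Q_n\ra=\zeta_n$.
\end{lemma}

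\begin{proof}
Take $\phi_i=x^i$ for $i<n$. Take $\phi_n=x^n$ if $Q=Q_n$, and
$\phi_n=x^{n+1}$ if $Q=\tilde Q_n$. The quantity averaged in $Q(x)$, multiplied
by $\Delta(\xi)$, is the determinant of $\phi_0,\dots,\phi_n$ at the points
$\xi_1,\dots,\xi_n,x$. Expanding along the last column, Proposition
\ref{sinc} gives
\[
Z_nQ=\sum_{i=0}^n(-1)^{n-i}[\phi_0,\dots,\widehat{\phi_i},\dots,\phi_n]\,\phi_i .
\]
Comparing with the expansion of a Pfaffian along its last column,
\[
Z_n\la Q,g\ra=
\begin{cases}\Pf(\phi_0,\dots,\phi_n,g),&n\text{ even},\\
\la*,g\ra\Pf(\phi_0,\dots,\phi_n)-\Pf(\phi_0,\dots,\phi_n,*,g),&n\text{ odd}.
\end{cases}
\]
Every claim now follows, since $\Pf$ is multilinear and alternating and
$\la1,*\ra=1$.
\end{proof}

\section{Correlations and the skew orthogonal polynomials}

Monic polynomials $R_j$ of degree $j$ are called skew orthogonal if the only
non-zero products $\la R_i,R_j\ra$ with $i<j$ are
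$r_n=\la R_{2n},R_{2n+1}\ra$. For $N$ even put
\[
K(u,v)=\sum_{n=0}^{N/2-1}
\frac{R_{2n+1}(u)R_{2n}(v)-R_{2n}(u)R_{2n+1}(v)}{r_n}.
\]
Let $\Phi f(x)=\int\sgn(x-s)f(s)w_{\rm r}(s)\,ds$ for real $x$, and
$\Phi f(z)=-2if(\bar z)$ for ${\rm Im}\,z>0$. Write $\Phi_1,\Phi_2$ for the
action on the first and second variable. Borodin and Sinclair \cite{BS} proved
that for a PDF of the form (\ref{jpdf}), the correlation function at points
$\xi_j$ of the real line or the upper half plane is
\begin{equation}\label{corr}
\prod_jw_\bullet(\xi_j)\;\Pf\left[
\begin{pmatrix}K&\Phi_2K\\ \Phi_1K&\Phi_1\Phi_2K+\mathcal E\end{pmatrix}
(\xi_i,\xi_j)\right]_{i,j}.
\end{equation}
Here $w_\bullet$ is $w_{\rm r}$ or $w_{\rm c}$ as appropriate, while
$\mathcal E(x,y)=\sgn(y-x)$ for real $x,y$ and $\mathcal E=0$ otherwise.

It remains to find the $R_j$. Put $d_j=\lambda-j\ep$, which by (\ref{adm}) is
positive for $0\le j\le2N-4$. For $n\le N-1$ the equation
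\begin{equation}\label{ode}
\sigma C_n''-\lambda xC_n'+nd_{n-1}C_n=0
\end{equation}
has a unique monic solution of degree $n$, because
$nd_{n-1}-jd_{j-1}=(n-j)d_{n+j-1}\neq0$ for $j<n$. These are the classical
polynomials of the weight $w_2$. For $n\le N-2$ they satisfy
\begin{align}
xC_n&=C_{n+1}+b_nC_n+c_nC_{n-1},\label{rec}\\
\lambda xC_n-2\sigma C_n'&=d_{2n}C_{n+1}-d_{2n-2}c_nC_{n-1},\label{str}
\end{align}
where $b_0=c_0=0$, $c_1=1/d_1$, and otherwise
\begin{equation}\label{cn}
b_n=\frac{2n\delta d_{n-1}}{d_{2n-2}d_{2n}},\qquad
c_n=\frac{nd_{n-2}}{d_{2n-3}d_{2n-1}}
\Big(1+\frac{(n-1)d_{n-1}\delta^2}{d_{2n-2}^2}\Big).
\end{equation}
For $\ep<0$ these are the recurrence and the differentiation formula of the
Jacobi polynomials \cite[\S4.5]{Sz}. They are rational in
$(\delta,\ep,\lambda)$, and so hold in the other cases too.

\begin{thm}\label{main}
Assume (\ref{adm}). Put $\gamma_0=0$ and
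\begin{equation}\label{gam}
\gamma_n=c_n\,\frac{\lambda-2(n-1)\ep}{\lambda-2n\ep}\cdot
\frac{\lambda+\mu-(n-1)\ep}{\mu+n\ep}\qquad(1\le n\le N-2).
\end{equation}
Then the polynomials $R_0,\dots,R_{N-1}$ given by
\[
R_{2n}=C_{2n},\qquad R_{2n+1}=C_{2n+1}-\gamma_{2n}C_{2n-1}
\]
are skew orthogonal for (\ref{skew}). With $Z_2$ given by (\ref{Z2}), their
normalizations are
\[
r_n=Z_2\,\gamma_1\gamma_2\cdots\gamma_{2n}.
\]
The constants $Z_n=\zeta_0\cdots\zeta_{n-1}$ in (\ref{jpdf}) are determined by
\begin{equation}\label{zeta}
\zeta_0=1,\qquad\zeta_1=Z_2,\qquad\zeta_{n+1}=\gamma_n\zeta_{n-1}.
\end{equation}
\end{thm}

\begin{proof}
Write $\equiv$ for equality up to a constant multiple of $C_n$. We claim that,
for both parities of $n$,
\begin{equation}\label{claim}
Q_n=C_n\quad(n\le N-1),\qquad
\tilde Q_n\equiv C_{n+1}-\gamma_nC_{n-1}\quad(n\le N-2).
\end{equation}
Granting this, Lemma \ref{heine}(i) gives the skew orthogonality and
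$r_n=\zeta_{2n}\zeta_{2n+1}$. Apply $\la\,\cdot\,,*\ra$ to the second relation
in (\ref{claim}) when $n$ is odd, and $\la1,\cdot\,\ra$ when $n\ge2$ is even.
By Lemma \ref{heine} the functional annihilates $\tilde Q_n$ and $C_n$, and
takes the values $\zeta_{n\pm1}$ on $C_{n\pm1}$. This gives (\ref{zeta}), and
hence the formula for $r_n$. The claim is trivial for $n=0$, so let $n\ge1$.

We first average over $T$. Put $U=\sigma(H)^{1/2}$, let $h_i$ be the
eigenvalues of $H$, and set
\[
\chi=\prod_i(x-h_i),\qquad
\Gamma=\chi\sum_i\frac{\sigma(h_i)}{x-h_i},\qquad M=\E_n[\chi\Tr H].
\]
The determinant $\det(x-H-TU)$ is affine in each row of $T$. Its average over
the $2^n$ sign changes of the rows is therefore $\chi$. In the average of its
product with $\Tr TU$, only the terms involving a single row survive, and they
give
\[
-\sum_i\big(TU\adj(x-H)\big)_{ii}(TU)_{ii}.
\]
By Lemma \ref{lT} the mean of this over $T$ is
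$-\Tr(\sigma(H)\adj(x-H))/(\mu+n\ep)$. The trace equals $\Gamma$. Hence
\begin{equation}\label{avT}
Q_n=\E_n\chi,\qquad\tilde Q_n=xQ_n+M-\frac{\E_n\Gamma}{\mu+n\ep}.
\end{equation}

Next we average over $H$, by the method of \cite{Ao}. The $h_i$ have PDF
proportional to $|\Delta(h)|\prod w(h_i)$. Integration by parts and
(\ref{pearson}) give
\begin{equation}\label{ward}
\E_n\Big[\sum_i\Big(\sigma(h_i)\frac{\partial g_i}{\partial h_i}
-\frac\lambda2h_ig_i\Big)
+\sum_{i<j}\frac{\sigma(h_i)g_i-\sigma(h_j)g_j}{h_i-h_j}\Big]=0 .
\end{equation}
We use this with $g_i=\chi/(x-h_i)$ for $n\le N-1$, and with $g_i=\chi$ for
$n\le N-2$. In both cases $g_i\Delta$ has degree at most $N-2$ in $h_i$. There
are no boundary terms, since $(1+|h|)^{N-2}\sigma(h)w(h)\to0$ at the ends of
$I$. We also use
\begin{equation}\label{div}
\frac{\sigma(h)}{x-h}=\frac{\sigma(x)}{x-h}-\delta-\ep(x+h).
\end{equation}

For $g_i=\chi/(x-h_i)$, identity (\ref{div}) shows that the quantity averaged
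in (\ref{ward}) is
\[
-\tfrac12\lambda(x\chi'-n\chi)+\tfrac12\sigma(x)\chi''-\tfrac12n(n-1)\ep\chi .
\]
So $Q_n$ solves (\ref{ode}), and $Q_n=C_n$.

For $g_i=\chi$, the double sum in (\ref{ward}) is
$\chi\,(\binom n2\delta+(n-1)\ep\Tr H)$. Thus
\begin{equation}\label{G1}
\E_n\Gamma\equiv-\tfrac12d_{2n-2}M .
\end{equation}
On the other hand, (\ref{div}) gives directly
$\E_n\Gamma\equiv\sigma C_n'-n\ep xC_n-\ep M$. Eliminating $\E_n\Gamma$ gives
$d_{2n}(xC_n+M)\equiv\lambda xC_n-2\sigma C_n'$. By (\ref{str}), and then
(\ref{rec}),
\[
xC_n+M\equiv C_{n+1}-\frac{d_{2n-2}}{d_{2n}}c_nC_{n-1},\qquad
M\equiv-\frac{2d_{2n-1}}{d_{2n}}c_nC_{n-1}.
\]
Substituting these and (\ref{G1}) into (\ref{avT}), we find
\[
\tilde Q_n\equiv C_{n+1}-\frac{d_{2n-2}}{d_{2n}}
\Big(1+\frac{d_{2n-1}}{\mu+n\ep}\Big)c_nC_{n-1}.
\]
The coefficient of $-C_{n-1}$ is (\ref{gam}), which proves (\ref{claim}).
\end{proof}

Put $\pi_j=C_j/\zeta_j$ and $\pi_{-1}=0$. Then
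$R_{2n+1}=\zeta_{2n+1}(\pi_{2n+1}-\pi_{2n-1})$, and the kernel in (\ref{corr})
becomes
\begin{equation}\label{K}
K(u,v)=\sum_{j=0}^{N-2}\big(\pi_{j+1}(u)\pi_j(v)-\pi_j(u)\pi_{j+1}(v)\big).
\end{equation}

In the Gaussian case (\ref{gauss}) we have $c_n=n\tau$, $\gamma_n=n$ and
$Z_2=\sqrt{2/\pi}$, while
\[
w_{\rm r}(x)=\frac{e^{-x^2/2(1+\tau)}}{\sqrt{2\pi(1+\tau)}},\qquad
w_{\rm c}(x+iy)=\frac{e^{(y^2-x^2)/(1+\tau)}}{2\pi(1+\tau)}\,
{\rm erfc}\Big(\sqrt{\frac2{1-\tau^2}}\,y\Big).
\]
Multiplying (\ref{skew}) by $2\pi(1+\tau)$ gives exactly Theorem 1 of
\cite{FN}, including its normalization $(2n)!\,2\sqrt{2\pi}(1+\tau)$.

As $\mu\to\infty$ we have $X\to H$, the last factor in (\ref{gam}) tends to
$1$, and the symmetric formulas of \cite{AFNM} result. As $\lambda\to\infty$ we
have $X\to T$, $C_n\to x^n$ and $\gamma_n\to n/(\mu+n\ep)$. This limit is the
truncated orthogonal ensemble when $\ep=1$ and $\mu$ is an integer, and the
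spherical ensemble when $\ep=-1$ and $\mu=N-1$.

Taking $\ep=-1$, $\lambda=a+b+2$ and mapping $I$ affinely onto $(0,1)$ gives
the Jacobi case in its usual variables.

\begin{cor}
Let $a,b>-1$ and $\mu>N-2$. Let $H$ be symmetric with PDF proportional to
$\det H^{(a-1)/2}\det(1-H)^{(b-1)/2}$ on $0<H<1$. Let $T$ be independent, with
PDF proportional to $\det(1+TT^T)^{-(\mu+N+1)/2}$. Then the $N\times N$ matrix
$H+T\sqrt{H(1-H)}$ has an eigenvalue PDF of the form (\ref{jpdf}). Its skew
orthogonal polynomials are $C_{2n}$ and $C_{2n+1}-\gamma_{2n}C_{2n-1}$, where
the $C_n$ are the monic orthogonal polynomials of $x^a(1-x)^b$ on $(0,1)$ and
\[
\gamma_n=\frac{n(n+a)(n+b)(n+a+b)}{\prod_{i=-1}^{2}(2n+a+b+i)}\cdot
\frac{\mu+n+a+b+1}{\mu-n}\qquad(n\ge2).
\]
\end{cor}

\section{Large $N$ behaviour of the correlations}

From now on $N$ is even.

\subsection{The kernel for real eigenvalues}

Put $S(x,y)=w_{\rm r}(y)\,\Phi_2K(y,x)$, so that $S(x,x)$ is the density of
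real eigenvalues. For real $x,y$, antisymmetry gives
\begin{equation}\label{IS}
\Phi_1\Phi_2K(x,y)=2\int_y^xS(y,s)\,ds .
\end{equation}
The next result removes the integrations against polynomials from $S$. It is
the counterpart of the decompositions found in \cite{FN} for the Gaussian case
and in \cite{BN} for the Wishart case.

\begin{prop}\label{real}
Let $V(x)=\int_x^\infty sw_{\rm r}(s)\,ds$ and
\[
\psi_j=\frac{2\,(\lambda\mu VC_j+\sigma\sigma'w_{\rm r}C_j')}
{d_{2j}(\mu+j\ep)\,\zeta_{j+1}} .
\]
Then for almost every $x$, including every point of continuity of $w_{\rm r}$,
\begin{equation}\label{S}
S(x,y)=w_{\rm r}(y)\Big[\sum_{j=0}^{N-2}\psi_j(x)\pi_j(y)
+\pi_{N-1}(y)\Big(\Phi1(x)-\sum_{j\ {\rm odd},\ j\le N-3}\psi_j(x)\Big)\Big].
\end{equation}
\end{prop}

\begin{proof}
The function $w_{\rm r}$ is the PDF of $x=h+u$, where $u=t\sqrt{\sigma(h)}$
and $h,t$ are the matrices $H,T$ of size one. Let $f$ be smooth with compact
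support. Integrate by parts in $t$, using
$((1-\ep t^2)\theta_1)'=-\mu t\theta_1$, and separately in $h$, using
(\ref{pearson}). Since
$\sigma(h)(1-\ep t^2)=\sigma(x)-u\sigma'(x)$ and
$2\sigma(h)\,\partial x/\partial h=2\sigma(x)-u\sigma'(x)$, we obtain
\[
\E[u(\sigma'f'+\mu f)]=\E[\sigma f'],\qquad
\E[u(\sigma'f'-\lambda f)]=\E[2\sigma f'-\lambda xf],
\]
all functions being evaluated at $x$. Apply the first identity to
$\sigma'f'-\lambda f$ and the second to $\sigma'f'+\mu f$. The left sides then
agree. Subtracting gives $\int w_{\rm r}\,\mathcal Af\,dx=0$, where
\[
\mathcal Af=\lambda\mu xf-(\lambda+2\mu+2\ep)\sigma f'
-\sigma'(\sigma f''-\lambda xf').
\]
The operator $\mathcal A$ raises degrees by at most one. A cutoff therefore
extends the identity to smooth $f$ which are polynomials of degree at most
$N-2$ near $\pm\infty$. Apply it to $C_j$, and to
$f(s)=\int_{-\infty}^s\phi(x)(C_j(s)-C_j(x))\,dx$ for test functions $\phi$.
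The result is that, almost everywhere,
\[
\Phi(\mathcal AC_j)(x)=-2\int_x^\infty w_{\rm r}\,\mathcal AC_j\,ds
=-2(\lambda\mu VC_j+\sigma\sigma'w_{\rm r}C_j')(x).
\]
Equations (\ref{ode})--(\ref{cn}) give
$\mathcal AC_j=d_{2j}(\mu+j\ep)(C_{j+1}-\gamma_jC_{j-1})$. Hence
$\Phi(\pi_{j+1}-\pi_{j-1})=-\psi_j$. Finally, rewrite (\ref{K}) as
\[
K(y,s)=\pi_{N-1}(y)\pi_{N-2}(s)
-\sum_{j=0}^{N-2}\pi_j(y)(\pi_{j+1}-\pi_{j-1})(s).
\]
Apply $\Phi$ in $s$, and evaluate $\Phi\pi_{N-2}$ by telescoping.
\end{proof}

\subsection{Correlations in the bulk}

The following result allows $\delta$ of order $N^{-1/2}$ and $\ep$ of order
$N^{-1}$. In that range $\sigma$ is far from constant on the scale $\sqrt N$.

\begin{prop}
Fix $0<\tau<1$, and let $\lambda=1/\tau$ and $\mu=1/(1-\tau)$. Let
$\delta,\ep$ depend on $N$ so that (\ref{adm}) holds, $\delta\to0$ and
$\limsup 2N\ep<\lambda$. Then every real, complex or mixed correlation function
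converges locally in $L^1$. The limit is the same as for $\delta=\ep=0$, that
is, the bulk limit of the partly symmetric real Ginibre ensemble
\cite[\S5.3]{FN}.
\end{prop}

\begin{proof}
By (\ref{adm}), $\ep=O(1/N)$. For $n=1,2$ the unnormalized PDFs of $H$ and $T$
converge locally uniformly to Gaussians. Their second moments are bounded, so
the normalizations converge, and $Z_2\to\sqrt{2/\pi}$. By Scheff\'e's lemma
the joint PDF of $(H,X)$ converges in $L^1$. Hence $w_{\rm r}$ and
$({\rm Im}\,z)w_{\rm c}$ converge in $L^1$ to their Gaussian values. For fixed
$j$ the polynomial $\pi_j$ converges too.

We need two bounds uniform in $j\le N-1$. First,
$|C_j(x)|\le\E_j|\det(x-X)|$ by (\ref{claim}). By (\ref{jpdf}), the integral
of the right side against $w_{\rm r}$ is $\zeta_j$ times the mean number of
real eigenvalues at size $j+1$. So
\begin{equation}\label{b1}
\int|\pi_j|\,w_{\rm r}\,dx\le j+1 .
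\end{equation}
This bounds each moment of $w_{\rm r}$ uniformly in $N$. Hence each
$\Phi\pi_j$ converges uniformly on $\R$.

Second, let $\|C_j\|^2=c_1\cdots c_j$ be the squared norm for $w_2/\int w_2$.
For large $N$ this density is bounded below on any fixed interval $[-A,A]$. On
that interval a polynomial of degree $j$ is at most $j+1$ times its root mean
square. On the ellipse with foci $\pm A$ and semi-axes summing to $\rho A$,
Bernstein's inequality costs a further factor $\rho^j$. Taking $A$ large gives,
for every $\eta>0$, the bound $|C_j(z)|=O((1+\eta)^j\|C_j\|)$ on compact sets.
The numbers $a_j=\|C_j\|/\zeta_j$ satisfy
\begin{equation}\label{aj}
\frac{a_{j+1}}{a_{j-1}}=\sqrt{\frac{c_{j+1}}{c_j}}\;\frac{d_{2j}}{d_{2j-2}}
\Big(1-\frac{d_{2j-1}}{\mu+d_{j-1}}\Big).
\end{equation}
For large $N$, all $d_i$ with $0\le i\le2N$ lie in a fixed compact subset of
$(0,\infty)$. So the last factor is bounded by a constant less than $1$, and
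by (\ref{cn}) the other factors are $1+O(1/j)$. Therefore
$|\pi_j(z)|=O(\beta^j)$ on compact sets, for some $\beta<1$.

With (\ref{b1}), dominated convergence in (\ref{K}) now shows that $K$,
$\Phi_1K$ and $\Phi_2K$ converge locally uniformly. The limits do not depend
on the sequences $\delta,\ep$. The entry $\Phi_1\Phi_2K$ is covered by
(\ref{IS}) when both arguments are real, and by the definition of $\Phi$
otherwise. The result follows from (\ref{corr}).
\end{proof}

\subsection{Weakly non-symmetric Jacobi matrices}

Now fix a Jacobi weight by fixing $\ep=-1$, $\delta$ and $\lambda$. Let
$\mu=N^2/\alpha^2$ with $\alpha>0$. Fix $x_0\in I$, and put
$s_N=\pi\sqrt{\sigma(x_0)}/N$.

\begin{prop}
Let $x=x_0+s_N\xi$ and $y=x_0+s_N\eta$. Locally uniformly in $\xi,\eta\in\R$,
\begin{align}
s_NS(x,y)&\to S_\alpha(\xi,\eta):=\int_0^1e^{-\alpha^2u^2}\cos\pi u(\xi-\eta)\,du,
\label{w1}\\
2s_N^2w_{\rm r}(x)w_{\rm r}(y)K(y,x)&\to\partial_\xi S_\alpha(\xi,\eta).
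\label{w2}
\end{align}
\end{prop}

By (\ref{corr}) and (\ref{IS}), all scaled correlations of real eigenvalues
therefore converge to those found for Gaussian matrices in \cite[\S5.4]{FN}.
The parameter $\alpha$ is the same at every $x_0$ and for all Jacobi exponents.

\begin{proof}
Let $\hat w=w/\int w$. As $\mu\to\infty$ the density $\theta_1$ is an
approximate identity, and $|t|\theta_1(t)\to0$ uniformly away from $t=0$. So by
(\ref{fn}) the function $w_{\rm r}$, which is continuous on $I$, tends to
$\hat w$ locally uniformly there. By (\ref{pearson}),
$V\to2\sigma\hat w/\lambda$. Since $\Omega_2=J(\lambda)\Omega_1\int w\sqrt\sigma$,
formula (\ref{Z2}) shows that $Z_2$ tends to
\[
\frac{\Omega_2}{\pi\Omega_1^2}
=\frac12\iint|h-h'|\,\hat w(h)\hat w(h')\,dh\,dh'
=\frac4\lambda\int\sigma\hat w^2\,dx .
\]
The relative error is $J(\mu)/J(\lambda+\mu)-1=O(1/\mu)$.

Write $\zeta_j=m_j\zeta_j^\infty$, where $\zeta_j^\infty$ is the value at
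$\mu=\infty$. By (\ref{gam}) and (\ref{zeta}) we have
$m_{j+1}/m_{j-1}=(\mu+\lambda+j-1)/(\mu-j)$, and so
\[
m_j=e^{\alpha^2j^2/2N^2}\big(1+O(1/N)\big),\qquad
d_{2j}\,\zeta_j^\infty\zeta_{j+1}^\infty=4\int C_j^2\,\sigma\hat w^2\,dx .
\]
Let $P_j$ be the orthonormal polynomials of $\sigma\hat w^2$. Parametrize $I$
by $x=x_*+\ell\cos\vartheta$, so that $\sqrt\sigma=\ell\sin\vartheta$.
Darboux's formula \cite[Theorem 8.21.8]{Sz} states that, locally uniformly in
$I$,
\begin{equation}\label{darb}
\hat wP_j=\sqrt{2/\pi}\;\sigma^{-3/4}\cos\big(j\vartheta+\varphi(\vartheta)\big)
+O(1/j),
\end{equation}
with $\varphi$ affine and independent of $j$. Applied to the derivative, it
also gives $P_j'=O(j)$. It follows that, uniformly in $j\le N-2$,
\[
w_{\rm r}(y)\psi_j(x)\pi_j(y)
=e^{-\alpha^2j^2/N^2}\sigma(x_0)\hat w(x_0)^2P_j(x)P_j(y)+o(1).
\]
Insert (\ref{darb}). The angles of $x$ and $y$ satisfy
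$\vartheta-\vartheta'=-\pi(\xi-\eta)/N+O(N^{-2})$. The terms with phase
$j(\vartheta+\vartheta')$ have bounded sum, by Abel summation. Those with phase
$j(\vartheta-\vartheta')$, multiplied by $s_N$, form a Riemann sum for
$S_\alpha$.

For the second part of (\ref{S}), use (\ref{aj}) at $\mu=\infty$. As $c_j$ is
rational in $j$ with limit $\ell^2/4$, the right side is $1+1/j+O(j^{-2})$.
Thus $\|C_j\|/\zeta_j^\infty=\sqrt j\,(A_\pm+O(1/j))$, where $A_\pm>0$ depends
on the parity of $j$. Consequently $\pi_{N-1}(y)=O(\sqrt N)$, and for odd $j$
\[
\psi_j(x)=B_N(x)\,j^{-1/2}e^{-\alpha^2j^2/2N^2}\cos(j\vartheta+\varphi)
+O(j^{-3/2}),
\]
with $B_N$ bounded and independent of $j$. Since $\vartheta$ stays away from
$0$ and $\pi$, the sum over odd $j$ is bounded, again by Abel summation. The
second part of (\ref{S}) therefore contributes $O(N^{-1/2})$ to $s_NS$. This
proves (\ref{w1}).

Finally, (\ref{K}) reads
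\[
K(y,x)=\sum_{j=0}^{N-2}\frac{d_{2j}\sqrt{c_{j+1}}}{4m_jm_{j+1}}
\big(P_{j+1}(y)P_j(x)-P_j(y)P_{j+1}(x)\big).
\]
Here $d_{2j}\sqrt{c_{j+1}}=j\ell+O(1)$. By (\ref{darb}), the bracket multiplied
by $\hat w(x)\hat w(y)$ equals
\[
\frac2\pi\,\sigma(x_0)^{-3/2}\sin\vartheta\,\sin j(\vartheta-\vartheta')
+O\Big(\frac1{j+1}\Big).
\]
The left side of (\ref{w2}) is thus, up to $o(1)$, a Riemann sum for
$-\pi\int_0^1ue^{-\alpha^2u^2}\sin\pi u(\xi-\eta)\,du$, which is
$\partial_\xi S_\alpha$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AFNM} M. Adler, P.J. Forrester, T. Nagao and P. van Moerbeke,
Classical skew orthogonal polynomials and random matrices,
J. Stat. Phys. 99 (2000), 141--170.

\bibitem{AEP} G. Akemann, M. Ebke and I. Parra, Skew-orthogonal polynomials in
the complex plane and their Bergman-like kernels, arXiv:2103.12114.

\bibitem{AKP} G. Akemann, M. Kieburg and M.J. Phillips, Skew-orthogonal
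Laguerre polynomials for chiral real asymmetric random matrices,
J. Phys. A 43 (2010), 375207; arXiv:1005.2983.

\bibitem{ANPV} G. Akemann, T. Nagao, I. Parra and G. Vernizzi, Gegenbauer and
other planar orthogonal polynomials on an ellipse in the complex plane,
arXiv:1905.02397.

\bibitem{APS} G. Akemann, M.J. Phillips and H.-J. Sommers, The chiral Gaussian
two-matrix ensemble of real asymmetric matrices, J. Phys. A 43 (2010), 085211.

\bibitem{Ao} K. Aomoto, Jacobi polynomials associated with Selberg integrals,
SIAM J. Math. Anal. 18 (1987), 545--549.

\bibitem{BS} A. Borodin and C.D. Sinclair, The Ginibre ensemble of real random
matrices and its scaling limits, Comm. Math. Phys. 291 (2009), 177--224;
arXiv:0805.2986.

\bibitem{BF} S.-S. Byun and P.J. Forrester, {\it Progress on the Study of the
Ginibre Ensembles}, Springer, 2025.

\bibitem{BLO} S.-S. Byun, Y.-W. Lee and S. Oh, Upper tail large deviations for
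extremal eigenvalues of the real, complex and symplectic elliptic Ginibre
matrices, arXiv:2603.16339.

\bibitem{BN} S.-S. Byun and K. Noda, Real eigenvalues of asymmetric Wishart
matrices: expected number, global density and integrable structure,
arXiv:2503.14942.

\bibitem{Ed} A. Edelman, The probability that a random real Gaussian matrix has
$k$ real eigenvalues, related distributions, and the circular law,
J. Multivariate Anal. 60 (1997), 203--232.

\bibitem{EKS} A. Edelman, E. Kostlan and M. Shub, How many eigenvalues of a
random matrix are real?, J. Amer. Math. Soc. 7 (1994), 247--267.

\bibitem{Fi} J. Fischmann, W. Bruzda, B.A. Khoruzhenko, H.-J. Sommers and
K. \.Zyczkowski, Induced Ginibre ensemble of random matrices and quantum
operations, arXiv:1107.5019.

\bibitem{FI} P.J. Forrester and J.R. Ipsen, Real eigenvalue statistics for
products of asymmetric real Gaussian matrices,
Linear Algebra Appl. 510 (2016), 259--290.

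\bibitem{FM} P.J. Forrester and A. Mays, Pfaffian point process for the
Gaussian real generalised eigenvalue problem,
Probab. Theory Related Fields 154 (2012), 1--47.

\bibitem{FN07} P.J. Forrester and T. Nagao, Eigenvalue statistics of the real
Ginibre ensemble, Phys. Rev. Lett. 99 (2007), 050603.

\bibitem{FN} P.J. Forrester and T. Nagao, Skew orthogonal polynomials and the
partly symmetric real Ginibre ensemble, J. Phys. A 41 (2008), 375003;
arXiv:0806.0055.

\bibitem{Hua} L.K. Hua, {\it Harmonic Analysis of Functions of Several Complex
Variables in the Classical Domains}, Amer. Math. Soc., 1963.

\bibitem{KSZ} B.A. Khoruzhenko, H.-J. Sommers and K. \.Zyczkowski, Truncations
of random orthogonal matrices, Phys. Rev. E 82 (2010), 040106;
arXiv:1008.2075.

\bibitem{LS} N. Lehmann and H.-J. Sommers, Eigenvalue statistics of random real
matrices, Phys. Rev. Lett. 67 (1991), 941--944.

\bibitem{Si} C.D. Sinclair, Averages over Ginibre's ensemble of random real
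matrices, Int. Math. Res. Not. (2007), rnm015.

\bibitem{Sz} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed.,
Amer. Math. Soc., 1975.

\end{thebibliography}
\end{document}
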